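# Multi-valued functions and null Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Null Lagrangians impose linear constraints on how the derivatives of a function can be distributed. Ordinary functions obey further constraints, and for this reason quasiconvexity differs from polyconvexity.

For first derivatives, the work of Burago–Ivanov and of De Rosa–Lei–Young shows that the further constraints disappear once functions may be multi-valued. Their constructions are polyhedral and do not apply to higher derivatives.

We solve the corresponding problem in every order $r$. We show that:

- The minors are the only constraint on the distribution of the $r$-th derivative of a smooth multi-valued function. This remains true when the derivative must lie everywhere in a given connected open set.
- For a variational problem of any order, the best lower bound obtainable from null Lagrangians is the infimum over multi-valued competitors.

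As consequences, we characterize the higher order polyconvexity of Ball, Currie and Olver, and the Gaussian images of Lagrangian cycles.

## 1. Introduction

In [BI], Burago and Ivanov determine which measures on the oriented Grassmannian are approximated by the tangent planes of real cycles. The only obstruction comes from Stokes' theorem. De Rosa, Lei and Young [DLY] prove a version for graphs of multi-valued functions. They deduce that a first order integrand is polyconvex if and only if it is quasiconvex for $Q$-valued functions, in the sense of [DFS], for every $Q$. De Gennaro and De Rosa [DD] show that no fixed $Q$ suffices.

Polyconvexity was extended to higher derivatives by Ball, Currie and Olver [BCO], and one would like to know whether it has the same meaning there. To our knowledge this was unknown, already for Hessians of scalar functions. The first order results applied to $D^{r-1}u$ produce sheets that are not derivatives of anything. For ordinary functions one would repair this by a linear projection, but multi-valued functions cannot be added.

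We answer the question in all orders by treating multi-valued functions as positive cycles in the étale space of germs. We first lift a periodic cycle from a nilmanifold to a compactly supported one, which has sheets of both signs. We then superpose many translates of the lift so that the negative sheets cancel.

### 1.1. Prescribing the top derivative

Fix $n,m,r\geq 1$ and a nonempty bounded open set $\Omega\subset\mathbb R^n$. Functions take values in $\mathbb R^m$. Let $S$ be the space of homogeneous polynomial maps of degree $r$, and $P$ the space of polynomial maps of degree less than $r$. We write $D^rf(x)\in S$ for the Taylor term of degree $r$ of $f$ at $x$. For $B\in S$ set
$$\xi(B)=(e_1+\partial_1B)\wedge\dots\wedge(e_n+\partial_nB)\in\textstyle\bigwedge^n(\mathbb R^n\oplus P).$$
The coordinates of $\xi(D^rf)$ are the constant $1$ and the Jacobian minors of $D^{r-1}f$.

A **multi-valued function** $u$ is locally a formal convex combination, with rational weights, of smooth functions called its **sheets**. It has **boundary values** $f$ if it agrees with $f$ outside a compact subset of $\Omega$. Section 2.1 gives the precise definition. Clearing denominators yields a $Q$-valued function in the sense of Almgren.

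The integral $L(u)$ of a Lagrangian $L$ is the weighted sum of the integrals over the sheets. The **distribution** $\nu_u$ is the probability measure on $S$ that records, with these weights, the values of $D^r$ over $\Omega$.

**Theorem 1.1.** *Let $U\subset S$ be open and connected, let $A\in U$, and let $\nu$ be a probability measure with compact support in $U$. The following are equivalent:*

*(a) $\int\xi\,d\nu=\xi(A)$.*

*(b) There are multi-valued functions $u_j$ on $\Omega$, with boundary values $A$, such that:*

- *the $r$-th derivatives of all sheets lie everywhere in one compact subset of $U$,*
- *the sheets converge to $A$ uniformly in $C^{r-1}$, and*
- *$\nu_{u_j}$ converges weakly to $\nu$.*

The first item says that the $u_j$ solve the differential relation $D^ru\in U$. This goes beyond [DLY] also for $r=1$, since the construction there uses auxiliary faces whose slopes are not confined to $U$.

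#### 1.1.1. Polyconvexity

Following [Ba, BCO], a function $F:U\to\mathbb R$ is **polyconvex** if it is a convex function of $\xi$.

**Corollary 1.2.** *Let $U\subset S$ be open and connected. A continuous function $F:U\to\mathbb R$ is polyconvex if and only if every $A\in U$ minimizes $\int F(D^ru)$ among the multi-valued solutions of $D^ru\in U$ with boundary values $A$.*

Taking $U=S$ answers the question above. Taking $r=1$, $m=n$ and $U=\{\det>0\}$ covers the stored energies of nonlinear elasticity, with competitors whose sheets are orientation-preserving local diffeomorphisms.

#### 1.1.2. Lagrangian cycles

The **Gaussian image** of a rectifiable current is the pushforward of its mass measure by its oriented tangent plane. We identify oriented planes with unit simple multivectors.

**Corollary 1.3.** *A finite positive measure $\nu$ on the oriented Lagrangian Grassmannian of $\mathbb R^{2n}$ is a weak limit of Gaussian images of compactly supported Lagrangian cycles with rational multiplicities if and only if $\int\tau\,d\nu(\tau)=0$.*

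### 1.2. Calibrations

We now let the Lagrangian depend on the point and on the lower derivatives, so that it is a function on the jet space $J^r=J^r(\mathbb R^n,\mathbb R^m)$. A **null Lagrangian** is a smooth Lagrangian whose Euler–Lagrange expression vanishes identically. The classical way to bound $\int L$ from below is to find a null Lagrangian $N\leq L$. The next result determines exactly which bounds can be obtained in this way.

**Theorem 1.4.** *Let $L:J^r\to\mathbb R$ be continuous, let $f$ be smooth on $\mathbb R^n$, and let $c\in\mathbb R$. The following are equivalent:*

*(a) $L(u)\geq c$ for every multi-valued function $u$ on $\Omega$ with boundary values $f$.*

*(b) For every open $\Omega'\Subset\Omega$, every compact $K\subset J^r$ and every $\varepsilon>0$, there is a null Lagrangian $N$ of order $r$, defined over a neighborhood of $\overline{\Omega'}$, such that:*

- *$N\leq L$ on the part of $K$ lying over $\Omega'$, and*
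- *$\int_{\Omega'}N(j^rf)+\int_{\Omega\setminus\Omega'}L(j^rf)\geq c-\varepsilon$.*

No convexity or growth is assumed. For single-valued competitors such bounds need not be sharp; see [KR, FT] for the dual formulation in terms of occupation measures. For $r=1$ the theorem is a non-parametric relative of Federer's duality for real chains [Fe].

*Remark 1.5.* The idea of using periodic families of rational planes whose homology classes cancel in a torus comes from the first order theory [BI, DLY]. Signed holonomic chains in jet spaces go back to Thom [Th], and lattices in jet groups are used for filling problems by Young [Yo]. The topological input we need is the connectivity theorem of Fokma, del Pino and Toussaint [FPT]. The use of Hahn–Banach in Section 5 follows the pattern of Federer [Fe] and Sullivan [Su].

### 1.3. Structure of the paper

Section 2 introduces chains in étale space and Section 3 the jet group. We prove Theorem 1.1 in Section 4 and Theorem 1.4 in Section 5. Section 6 contains the corollaries, and an example showing that the number of sheets cannot be bounded.

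## 2. Preliminaries: chains in étale space

### 2.1. Chains and cycles

Let $\pi:E\to\mathbb R^n$ be the étale space of germs $[f]_x$ of smooth functions. The sets $\{[f]_x\mid x\in V\}$, with $V$ open, form a basis of its topology. They make $E$ an oriented non-Hausdorff $n$-manifold. For $U\subset S$ open, let $E_U\subset E$ be the open set of germs with $D^rf(x)\in U$.

Given a bounded Borel set $X$ and a function $f$ that is smooth near $\overline X$, let $\langle f\rangle_X:E\to\mathbb Q$ be the indicator function of $\{[f]_x\mid x\in X\}$. A **chain** is a finite rational combination of such functions. Inequalities between chains are meant pointwise on $E$. For a chain $c$ and a continuous Lagrangian $L$ we set
$$L(c)=\int_{\mathbb R^n}\sum_{\pi(e)=x}c(e)L(j^re)\,dx.$$
The **mass** of $c$ is $\int\sum_{\pi(e)=x}|c(e)|\,dx$.

**Definition 2.1.** A chain $z$ is a **cycle** if every point of $\mathbb R^n$ has a neighborhood $V$ over which $z=\sum a_i\langle f_i\rangle_V$. We write $\mathcal Z(U)$ for the cycles that vanish outside $E_U$, and $\mathcal Z_\Omega$ for those lying over a compact subset of $\Omega$. A **multi-valued function with boundary values $f$** is a nonnegative chain in $\langle f\rangle_\Omega+\mathcal Z_\Omega$.

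For a cycle, $\sum a_i$ is locally constant and has compact support, so it vanishes.

If $N$ is a null Lagrangian over $\Omega$, then $N(j^rf)-N(j^r0)$ is the divergence of a differential expression in $f$. One sees this by integrating the first variation along the path $tf$. Summing that expression over the sheets of a cycle gives a smooth compactly supported vector field. Hence
$$N(z)=0\qquad\text{for all }z\in\mathcal Z_\Omega.\tag{1}$$
This applies in particular to the coordinates of $\xi(D^rf)$.

### 2.2. Cycles from homology classes

Homology is singular, with rational coefficients. Points of $E_U$ are closed, so excision gives $H_n(E_U,E_U\setminus\{e\})=\mathbb Q$. A class in $H_n(E_U)$ therefore has a **local degree** at each germ $e$. The following is an instance of Poincaré duality for non-Hausdorff manifolds; compare [CM].

**Lemma 2.2.** *The local degrees of a class in $H_n(E_U)$ form an element of $\mathcal Z(U)$.*

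*Proof.* Represent the class by a singular cycle in which each simplex $\tau$ lies in the basic open set of some function $f_\tau$. Fix $x_0\in\mathbb R^n$. Group the simplices whose projection contains $x_0$ according to the germ $[f_\tau]_{x_0}$. Let $c_i$ be the part of the cycle formed by the $i$-th group, and let $f_i$ represent its germ.

Choose a ball $V$ around $x_0$ on which the functions in each group agree. We take $V$ so small that it misses the projection of every simplex or face whose projection misses $x_0$.

A face whose projection contains $x_0$ determines a germ at $x_0$, so it cancels within a single group. Hence $\partial c_i$ lies over the complement of $V$, and $\pi_*c_i$ has a constant degree $a_i$ over $V$. The part of $c_i$ over $V$ consists of germs of $f_i$. The local degrees over $V$ are therefore given by $\sum a_i\langle f_i\rangle_V$. They vanish outside a compact subset of the base, so they form a chain. ∎

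### 2.3. Flexibility of germs

We use the following result, which is proven by wrinkling.

**Theorem 2.3** ([FPT, Section 5.1]). *Let $\mathcal R$ be an open subset of the $r$-jet space of a fiber bundle over an $n$-manifold. The map $j^r$ from the étale space of germs of solutions of $\mathcal R$ to $\mathcal R$ is $n$-connected.*

We also need a case of the logarithmic cutoff behind Gromov's weak flexibility lemma; see [BH].

**Lemma 2.4.** *Let $U$ be open and connected, with $0\in U$. Every element of $E_U$ is the germ of a compactly supported function $w$ with $D^rw\in U$ everywhere.*

*Proof.* We may take the germ to be $[f]_0$, with $f=p+B+O(|x|^{r+1})$, $p\in P$ and $B\in U$. Choose a smooth path $B_t$ in $U$ that equals $B$ for $t\leq0$ and $0$ for $t\geq1$. Choose a compactly supported cutoff $\chi$ equal to $1$ near the origin. Set
$$w(x)=B_{\delta\log|x|}(x)+\chi(\delta x)\,p(x)+\chi(x/\delta)\,(f-p-B)(x).$$
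This function has compact support and equals $f$ near $0$. The Leibniz rule gives $D^rw(x)=B_{\delta\log|x|}+O(\delta)$ uniformly in $x$, which lies in $U$ for small $\delta$. ∎

## 3. Preliminaries: the jet group

### 3.1. The group and its lattices

Let $G=\mathbb R^n\times P$, with product $(a,p)(a',p')=(a+a',\,p+p'(\cdot-a))$. It is a simply connected nilpotent Lie group with bi-invariant measure $dg=da\,dp$. It acts on germs, and hence on chains, by
$$(a,p)\cdot[f]_x=[f(\cdot-a)+p]_{x+a}.$$
We identify $G\times S$ with $J^r$ by $(g,B)\mapsto j^r(g\cdot[B]_0)$. Then $G$ acts by left multiplication on the first factor, and the second coordinate is $D^r$.

Each $B\in S$ defines a homomorphism
$$\beta_B:\mathbb R^n\to G,\qquad\beta_B(t)=(t,\,B-B(\cdot-t)),$$
with $\beta_B(t)[B]_x=[B]_{x+t}$. Its differential at $0$ takes $e_1\wedge\dots\wedge e_n$ to $\xi(B)$.

A polynomial is **rational** if its coefficients are. Cubes are half-open, and are rational if their vertices are. We write $\square=[0,1)^n$.

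From now on $R$ runs through the factorials. The rescaling $f\mapsto R^{-r}f(R\,\cdot)$ preserves $D^r$, and we denote its action on chains by $c\mapsto c_R$. Conjugation by it is an automorphism $s_R$ of $G$. It divides $a$ by $R$ and multiplies the coefficients of degree $j$ of $p$ by $R^{j-r}$.

Let $P_R\subset P$ consist of the polynomials whose coefficients of degree $j$ lie in $R^{j-r-1}\mathbb Z$. Its covolume is $R^{-d}$ for some fixed $d$. Then
$$\Gamma_R=\tfrac1R\mathbb Z^n\times P_R$$
is a subgroup of $G$. For $\rho\in C_c(G)$, the Riemann sums $R^{-n-d}\sum_{\gamma\in\Gamma_R}\rho(\gamma)$ converge to $\int\rho\,dg$.

### 3.2. The cone of minors

Let $\Lambda$ be the linear span of $\xi(S)$.

**Lemma 3.1.** *Let $U\subset S$ be open and $A\in U$. Then $\xi(A)$ is an interior point, in $\Lambda$, of the convex cone generated by the $\xi(B)$ with $B\in U$ rational.*

*Proof.* Otherwise there is a nonzero $\omega\in\Lambda^*$ such that $\omega\circ\xi$ is nonnegative on $U$ and vanishes at $A$. For $B$ close to $A$, put $w=\chi\cdot(B-A)$ with $\chi$ a cutoff as above. Then $A+D^rw$ takes values in $U$ and equals $B$ near $0$. By (1) the integral of $\omega(\xi(A+D^rw))$ is zero, so $\omega(\xi(B))=0$. The polynomial $\omega\circ\xi$ thus vanishes identically, a contradiction. ∎

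## 4. Prescribing the top derivative

Throughout Sections 4.1 and 4.2, $U\subset S$ is open and connected and contains $0$. We fix finitely many rational $B_i\in U$ and numbers $\lambda_i\in\mathbb Q$, of either sign, such that
$$\sum\lambda_i\,\xi(B_i)=0.$$
We set $\sigma=\sum\lambda_i\langle B_i\rangle_\square$. This chain is in general not a cycle. Our goal is to replace it by one.

### 4.1. Lifting a periodic cycle

Let $q$ be a common denominator of the coefficients of the $B_i$. Let $\Gamma\subset G$ be the cocompact lattice of the pairs $(a,p)$ such that $a\in\mathbb Z^n$ and $qp$ has integer coefficients.

**Proposition 4.1.** *There is a cycle $z\in\mathcal Z(U)$ with $\sum_{\gamma\in\Gamma}\gamma z=\sum_{\gamma\in\Gamma}\gamma\sigma$.*

*Proof.* The map $j^r:E_U\to G\times U$ is $\Gamma$-equivariant. Since $\Gamma$ acts on the target as a group of covering transformations, it does so on the source too. Write $\bar E=\Gamma\backslash E_U$.

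**The periodic class.** We have $\beta_{B_i}(\mathbb Z^n)\subset\Gamma$, so $x\mapsto[B_i]_x$ descends to an open embedding $T_i:\mathbb R^n/\mathbb Z^n\to\bar E$. Let $\alpha=\sum\lambda_i[T_i]\in H_n(\bar E)$. Its local degree at the orbit of a germ $e$ is $\sum_\gamma(\gamma\sigma)(e)$.

**Its image in jet space.** We claim that $\alpha$ maps to zero in $H_n((\Gamma\backslash G)\times U)$. The $U$-component of each $T_i$ is constant and $U$ is connected, so it suffices to check this in $H_n(\Gamma\backslash G)$. By Nomizu's theorem [No], every real cohomology class of $\Gamma\backslash G$ is represented by a left-invariant form $\omega$. Such a form evaluates on the image of $\alpha$ to $\sum\lambda_i\,\omega(\xi(B_i))=0$.

**Lifting.** Let $C_*$ be the mapping cone of the map that $j^r:E_U\to G\times U$ induces on singular chains. It is a complex of free $\mathbb Q\Gamma$-modules, and its coinvariants $(C_*)_\Gamma$ form the cone of the quotient map.

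By Theorem 2.3, $C_*$ is acyclic in degrees at most $n$. It is therefore the sum of a contractible complex and a complex starting in degree $n+1$. Hence $H_{n+1}(C_*)\to H_{n+1}((C_*)_\Gamma)$ is surjective. By the previous step $\alpha$ comes from the latter group, so it is the image of a class in $H_n(E_U)$.

Let $z\in\mathcal Z(U)$ be the cycle that Lemma 2.2 assigns to this class. Under a covering map, local degrees add up over the fibers. This gives the stated identity. ∎

### 4.2. Slowly varying weights

The identity of Proposition 4.1 persists, up to a small error, when the translates carry slowly varying weights.

**Proposition 4.2.** *There are a cycle $z\in\mathcal Z(U)$, a cube $\square'=[-k,k)^n$ with $k\in\mathbb N$, and functions $w_1,\dots,w_l$, compactly supported in the interior of $\square'$ and with $D^rw_i\in U$, for which the following holds.*

*Put $b=\sum_i\langle w_i\rangle_{\square'}$. Let $\rho:G\to\mathbb R$ be Lipschitz with compact support, and let $K$ be a compact neighborhood of its support. Then there is an integer $C$ such that, for all large $R$,*
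$$\Big|\sum_{\gamma\in\Gamma_R}\rho(\gamma)\,\gamma(z_R-\sigma_R)\Big|\leq\frac CR\sum_{\gamma\in\Gamma_R\cap K}\gamma b_R.\tag{2}$$
*The right-hand side has mass $O(R^{d-1})$.*

*Proof.* Take $z$ from Proposition 4.1 and put $y=z-\sigma$. This is a bounded function. It vanishes outside finitely many compact sets of the form $\{[f]_x\mid x\in X\}\subset E_U$. The open sets formed by the germs of the functions in Lemma 2.4 cover $E_U$. Finitely many of them therefore cover the support of $y$, which gives $b$ with $|y|\leq C_0b$.

The $r$-jets of the germs in the support of $y$ are bounded. Hence there is a finite set $\Phi\subset\Gamma$ such that $\gamma^{-1}\gamma'\in\Phi$ whenever $\gamma y$ and $\gamma'y$ are nonzero at a common germ.

For large $R$ we have $s_R\Gamma\subset\Gamma_R$. Fix a germ $e$ and a left coset of $s_R\Gamma$ in $\Gamma_R$. The numbers $(\gamma y_R)(e)$ add up to zero over this coset, so we may subtract a constant from $\rho$ there.

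Any two elements of the coset that contribute differ by right multiplication by an element of $s_R\Phi$, which is $O(1/R)$-close to the identity. Thus either $\rho$ vanishes on all the contributing elements, or they all lie in $K$ and $\rho$ varies among them by $O(1/R)$. Summing over the cosets proves (2).

Finally, $\Gamma_R\cap K$ has $O(R^{n+d})$ elements and $b_R$ has mass $O(R^{-n})$. ∎

We note that $b-l\langle0\rangle_{\square'}$ belongs to $\mathcal Z(U)$.

### 4.3. Proof of Theorem 1.1

By (1), every multi-valued function $u$ with boundary values $A$ satisfies $\int\xi\,d\nu_u=\xi(A)$. Hence (b) implies (a). We now assume (a).

**Reductions.** The vector $\xi(B-A)$ is the image of $\xi(B)$ under a linear automorphism independent of $B$. We may therefore subtract $A$ from all functions and assume $A=0$. We also replace $U$ by a relatively compact connected open subset containing $0$ and $\operatorname{supp}\nu$. It then suffices to keep the $r$-th derivatives in $U$.

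Next we make $\nu$ rational. Fix a small rational $\epsilon>0$. Approximate $\nu$ by a probability measure $\nu'$ with finitely many rational atoms in $U$ and rational weights. If the approximation is good enough, Lemma 3.1 places the rational vector $(1+\epsilon)\xi(0)-\int\xi\,d\nu'$ in the cone considered there. It thus equals $\int\xi\,d\nu''$ for a positive measure $\nu''$ with finitely many rational atoms in $U$ and rational weights.

The coordinate of $\xi$ along $e_1\wedge\dots\wedge e_n$ is $1$, so $\nu''$ has mass $\epsilon$. The measure $(\nu'+\nu'')/(1+\epsilon)$ then satisfies (a) and is close to $\nu$. We may hence assume that $\nu=\sum\lambda_i\delta_{B_i}$, with all $B_i$ and $\lambda_i>0$ rational. We apply Proposition 4.2 to
$$\sigma=\sum\lambda_i\langle B_i\rangle_\square-\langle0\rangle_\square.$$

**Choosing the weight.** Take $\rho(a,p)=\phi(a)\psi(p)$, where $\phi$ and $\psi$ are piecewise linear and rational at rational points. We choose, in this order:

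- $\phi:\mathbb R^n\to[0,1]$ with compact support in $\Omega$ and $\int\phi$ close to $|\Omega|$,
- a compact neighborhood $K_1\subset\Omega$ of $\operatorname{supp}\phi$, and a cutoff $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K_1$,
- a closed ball $K_2\subset P$ around $0$, so small that $D^r(\chi p)\in U$ for all $p\in K_2$, and
- a nonzero $\psi\geq0$ supported in the interior of $K_2$.

With $K=K_1\times K_2$ and $C$ as in (2), define
$$v=\sum_{\gamma\in\Gamma_R}\rho(\gamma)\,\gamma z_R+\frac CR\sum_{\gamma\in\Gamma_R\cap K}\gamma\big(b-l\langle0\rangle_{\square'}\big)_R\ \in\mathcal Z(U).$$
For large $R$, this cycle lies over the interior of $\{\chi=1\}$.

**Removing the negative sheets.** By (2),
$$v\geq\sum_{\gamma\in\Gamma_R}\rho(\gamma)\,\gamma\sigma_R-\frac{Cl}R\sum_{\gamma\in\Gamma_R\cap K}\gamma\langle0\rangle_{\square'/R}.$$
For $\gamma=(a,p)$ we have $\gamma\langle0\rangle_X=\langle p\rangle_{a+X}$. The cubes $a+\square/R$ are disjoint, and the cubes $a+\square'/R$ cover each point $(2k)^n$ times. Therefore
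$$v\geq-\sum_{p\in P_R\cap K_2}t_p\langle p\rangle_\Omega,\qquad t_p=\psi(p)+\frac{Cl(2k)^n}R.$$
Let $M=\sum t_p$, which is asymptotic to $R^d\int\psi$. Since $\chi p=p$ wherever $v$ is nonzero, the chain
$$u=\frac1M\Big(v+\sum_{p\in P_R\cap K_2}t_p\langle\chi p\rangle_\Omega\Big)$$
is nonnegative. It is a multi-valued function with boundary values $0$, and all its germs lie in $E_U$.

**Checking the approximation.** Let $\phi_R$ be the step function equal to $\phi(a)$ on $a+\square/R$. Up to a chain of mass $O(1/R)$, the chain $u$ equals
$$\frac1M\sum_i\lambda_i\sum_{\gamma}\rho(\gamma)\,\gamma\langle B_i\rangle_{\square/R}+\frac1M\sum_p\psi(p)(1-\phi_R)\langle\chi p\rangle_\Omega.$$
The contribution of the first term to $\nu_u$ tends to $|\Omega|^{-1}(\int\phi)\,\nu$. The second term has mass tending to $|\Omega|-\int\phi$. Thus $\nu_u$ is as close to $\nu$ as we like.

Finally, the $(r-1)$-jet of each germ of $u$ is $O(1/R)$-close to that of some $\chi p$ with $p\in K_2$. It is as small as we like if $K_2$ is small and $R$ is large. ∎

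## 5. Calibrations

In this section we prove Theorem 1.4.

Suppose that (b) holds and let $u$ be given. Choose $\Omega'$ such that $u-\langle f\rangle_\Omega\in\mathcal Z_{\Omega'}$, and let $K$ contain the $r$-jets of $u$. Then (1) gives $L(u)\geq c-\varepsilon$ for every $\varepsilon$, which is (a).

Now suppose that (a) holds. Replacing $L$ by $L(\,\cdot+j^rf)-c/|\Omega|$, we may assume $f=0$ and $c=0$. We first find a null Lagrangian in a very weak sense, namely a functional on chains that vanishes on cycles. Averaging over $G$ will then make it smooth and of order $r$. All limits in $R$ are taken along a fixed free ultrafilter.

**A positive functional.** Let $\mathcal C$ be the span of the chains $\langle w\rangle_X$ with $w\in C_c^\infty(\Omega)$ and $X\subset\Omega$. It contains every chain lying over a compact subset of $\Omega$. It also contains the subspace $\mathcal Z'=\mathbb Q\langle0\rangle_\Omega+\mathcal Z_\Omega$.

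By (a), $L$ is nonnegative on the nonnegative elements of $\mathcal Z'$. Every element of $\mathcal C$ is dominated by one of $\mathcal Z'$, because $\langle w\rangle_X\leq\langle w\rangle_\Omega$. The extension theorem of M. Riesz, whose proof applies to rational vector spaces, gives a $\mathbb Q$-linear map $\theta:\mathcal C\to\mathbb R$ such that:

- $\theta\geq0$ on nonnegative chains, and
- $\theta=L$ on $\mathcal Z'$.

In particular, if $\chi\in C_c^\infty(\Omega)$ equals $1$ near $X$, then for every smooth $h$
$$0\leq\theta\langle h\rangle_X\leq L\langle\chi h\rangle_\Omega.\tag{3}$$

For $\rho\in C_c(G)$ and a chain $c$, put
$$\theta_R(\rho,c)=R^{-n-d}\sum_{\gamma\in\Gamma_R}\rho(\gamma)\,\theta(\gamma c).$$
We use this only when the translates of $c$ by $\operatorname{supp}\rho$ lie over a compact subset of $\Omega$. It is then bounded in $R$, by (3).

**Densities along polynomials.** Let $G_\Omega=\Omega\times P$. For rational $B\in S$, define a positive measure on $G_\Omega$ by
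$$\theta_{B,R}=R^{-d}\sum_\gamma\theta\big(\gamma\langle B\rangle_{\square/R}\big)\,\delta_\gamma,$$
where the sum is over the $\gamma=(a,p)\in\Gamma_R$ with $a+\overline\square/R\subset\Omega$.

Let $h\in B+P$ be rational and write $j^r_th=(\kappa(t),B)$. Let $X$ be a rational cube. For large $R$, the chain $\langle h\rangle_X$ is the sum of the chains $\kappa(t)\langle B\rangle_{\square/R}$ over $t\in X\cap\frac1R\mathbb Z^n$, and these $\kappa(t)$ belong to $\Gamma_R$. Reindexing gives
$$\theta_R(\rho,\langle h\rangle_X)=\int\Big(R^{-n}\sum_t\rho\big(g\,\kappa(t)^{-1}\big)\Big)\,d\theta_{B,R}(g).\tag{4}$$
The integrand converges uniformly to $\int_X\rho(g\,\kappa(t)^{-1})\,dt$.

Take $h=B$, a small cube $X$ around $0$, and a bump function $\rho$ at a given point of $G_\Omega$. Then (4) shows that the measures $\theta_{B,R}$ are uniformly bounded near that point. They therefore have a limit $\theta_B$, which is a positive Radon measure on $G_\Omega$. We set
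$$\ell_B=L(g,B)\,dg-\theta_B.$$
This is the limit of the same sums with $L-\theta$ in place of $\theta$.

**The densities are linear in the minors.** Suppose that $\sum\lambda_i\xi(B_i)=0$, with all data rational. We claim that $\sum\lambda_i\ell_{B_i}=0$.

Apply Proposition 4.2 with $U=S$, with $K\subset G_\Omega$, and with a test function $\rho$ that is piecewise linear and rational at rational points. Since $b-l\langle0\rangle_{\square'}$ is a cycle, for $\gamma\in\Gamma_R\cap K$ we have
$$\theta(\gamma b_R)=l\,\theta\big(\gamma\langle0\rangle_{\square'/R}\big)+O(R^{-n}).$$
The sum of these terms is $O(R^d)$, by the local bound on $\theta_{0,R}$. By (2) and positivity, both $\theta$ and $L$ are then $O(R^{d-1})$ on $\sum\rho(\gamma)\gamma(z_R-\sigma_R)$. As $L-\theta$ vanishes on each $\gamma z_R$, we get
$$R^{-d}\sum_\gamma\rho(\gamma)\,(L-\theta)(\gamma\sigma_R)=O(1/R).$$
In the limit this says $\sum\lambda_i\int\rho\,d\ell_{B_i}=0$. Such test functions are dense, so the claim follows.

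Consequently there is a $\Lambda^*$-valued Radon measure $\omega$ on $G_\Omega$ with $\ell_B=\omega(\xi(B))$ for all rational $B$. We use this formula to define $\ell_B$ for all $B\in S$.

**Smoothing.** Choose an open set $\Omega''$ with $\Omega'\Subset\Omega''\Subset\Omega$, and $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\Omega''}$. Let $\rho\geq0$ be smooth, with integral $1$ and support close to the identity of $G$. We require that $\chi=1$ near all the corresponding translates of $\overline{\Omega''}$. Over $\Omega''$ define
$$N(g',B)=\int\rho(gg'^{-1})\,d\ell_B(g),\qquad\tilde L(g',B)=\int\rho(g)\,L(gg',B)\,dg.$$
The function $N$ is smooth. We have $N\leq\tilde L$ for rational $B$, because $\theta_B\geq0$, and hence for all $B$.

For chains over compact subsets of $\Omega''$, put $\tilde\theta(c)=\lim\theta_R(\rho,c)$. This functional is linear and positive. Riemann sums and (4) give, respectively,
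$$\tilde\theta=\tilde L\ \text{ on }\mathcal Z_{\Omega''},\qquad\tilde\theta\langle h\rangle_X=(\tilde L-N)\langle h\rangle_X.\tag{5}$$
Here $h$ is any rational polynomial of degree at most $r$, and $X\Subset\Omega''$ is any rational cube.

**$N$ is a null Lagrangian.** Let $w\in C_c^\infty(\Omega'')$. Let $W\Subset\Omega''$ be a finite union of rational cubes containing $\operatorname{supp}w$ in its interior. It suffices to show that
$$N\langle w\rangle_W=N\langle0\rangle_W.\tag{6}$$
Indeed, every such $w$ then solves the Euler–Lagrange equation, and every germ over $\Omega''$ is the germ of some $w$.

Fix an integer $j\geq3$. Divide $W$ into cubes $X$ of small rational side $s$, and each $X$ into $j^n$ equal subcubes. Call a subcube *outer* if it touches $\partial X$, and *inner* otherwise. The outer subcubes have total volume $O(1/j)$.

On each $X$ choose a rational polynomial $h_X$ of degree at most $r$, such that the derivatives of order $i\leq r$ of $h_X-w$ are $O(s^{r+1-i})$ on $X$. Let $\chi_X$ be a cutoff supported in the interior of $X$ and equal to $1$ near the inner subcubes, rescaled from a model depending only on $j$. For $s$ small enough,
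$$w'=w+\sum_X\chi_X\,(h_X-w)$$
is $1/j$-close to $w$ in $C^r$. On the inner subcubes it is a rational polynomial, so (5) applies there.

Let $Y$ be an outer subcube, of side $s'$, and let $3Y$ be the concentric cube of side $3s'$. Choose a rational $p\in P$ such that the derivatives of order $i\leq r$ of $w'-p$ are $O(s'^{\,r-i})$ on $3Y$. Cutting off $w'-p$ gives a function $w''$ that equals $w'$ near $\overline Y$ and equals $p$ near $\partial(3Y)$. Over $3Y$, the $r$-jets of $p$ and $w''$ are bounded independently of $j$, $s$ and $Y$.

The chain $\langle w''\rangle_{3Y}-\langle p\rangle_{3Y}$ is a cycle. Positivity and (5) therefore give
$$0\leq\tilde\theta\langle w'\rangle_Y\leq\tilde\theta\langle w''\rangle_{3Y}=\tilde L\langle w''\rangle_{3Y}-N\langle p\rangle_{3Y}=O(|Y|).$$
Summing over all subcubes, we obtain
$$0=(\tilde L-\tilde\theta)\big(\langle w'\rangle_W-\langle0\rangle_W\big)=N\langle w'\rangle_W-N\langle0\rangle_W+O(1/j).$$
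Letting $j\to\infty$ proves (6).

**The lower bound.** Fix $\eta>0$, and let $K$ now be the compact set given in (b). If $\operatorname{supp}\rho$ is small enough, then:

- $|\tilde L-L|\leq\eta$ on $K$ and on the jets of the zero function, over $\Omega'$, and
- $L\langle\chi p\rangle_\Omega\leq L\langle0\rangle_\Omega+\eta$ for all $(a,p)\in\operatorname{supp}\rho$.

By (5) and (3), every finite union $W\subset\Omega'$ of rational cubes satisfies
$$(\tilde L-N)\langle0\rangle_W=\tilde\theta\langle0\rangle_W\leq L\langle0\rangle_\Omega+\eta.$$
Exhausting $\Omega'$ by such sets gives
$$N\langle0\rangle_{\Omega'}+L\langle0\rangle_{\Omega\setminus\Omega'}\geq-\eta(1+|\Omega|).$$
For small $\eta$, the null Lagrangian $N-\eta$ has both properties in (b). ∎

## 6. Applications

### 6.1. Polyconvexity

*Proof of Corollary 1.2.* By Lemma 3.1, the convex hull $H$ of $\xi(U)$ is open in its affine span. If $F$ is a convex function of $\xi$, then (1) and Jensen's inequality show that every $A$ is minimizing.

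Conversely, suppose that every $A$ is minimizing. For $\zeta\in H$, let $\hat F(\zeta)$ be the infimum of $\int F\,d\nu$ over the finitely supported probability measures on $U$ with $\int\xi\,d\nu=\zeta$. The function $\hat F$ is convex, and Theorem 1.1 gives $\hat F(\xi(A))=F(A)$ for all $A\in U$. Since $H$ is relatively open and $\hat F$ is finite somewhere, it never takes the value $-\infty$. Hence $F$ is polyconvex. ∎

### 6.2. Lagrangian cycles

*Proof of Corollary 1.3.* Necessity is Stokes' theorem. For sufficiency take $r=2$, $m=1$ and $U=S$. Then $\xi(B)$ orients the graph of $dB$ in $T^*\mathbb R^n=\mathbb R^{2n}$. The planes $\pm\xi(B)/|\xi(B)|$ with $B$ rational are dense in the oriented Lagrangian Grassmannian.

We can therefore approximate $\nu$ by a measure
$$\nu'=\sum|\lambda_i\xi(B_i)|\,\delta_{\tau_i},\qquad\tau_i=\frac{\lambda_i\xi(B_i)}{|\lambda_i\xi(B_i)|},$$
with distinct rational $B_i$ and nonzero rational $\lambda_i$. The vector $\sum\lambda_i\xi(B_i)$ is then small. We make it zero by adding small multiples of the elements of a fixed basis of $\Lambda$, consisting of vectors $\xi(B)$ with $B$ rational.

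Sending $\langle f\rangle_X$ to the graph of $df$ over $X$ takes chains to Lagrangian currents, and cycles to closed currents. Choose $\rho\geq0$ piecewise linear, rational at rational points, with integral $1$. By (2), the current of the cycle $R^{-d}\sum\rho(\gamma)\gamma z_R$ differs by mass $O(1/R)$ from that of $R^{-d}\sum\rho(\gamma)\gamma\sigma_R$.

Parallel pieces of the latter have the same orientation, so they do not cancel, and its Gaussian image tends to $\nu'$. The Gaussian image is Lipschitz with respect to mass and total variation [DLY, Section 2]. This proves the claim. ∎

### 6.3. The number of sheets

Take $n=2$, $m=1$, $r=2$ and $A=|x|^2/2$, and identify $S$ with the symmetric matrices through the Hessian. The measure
$$\nu=\tfrac38\,\delta_{\operatorname{diag}(4,0)}+\tfrac38\,\delta_{\operatorname{diag}(0,4)}+\tfrac14\,\delta_{\operatorname{diag}(-2,-2)}$$
has mean the identity and mean determinant $1$. Hence Theorem 1.1 applies to it.

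Let $F(B)$ equal $\det B$ for $B\geq0$ and $0$ otherwise. This is one of Šverák's integrands [Sv]. It is continuous and vanishes on $\operatorname{supp}\nu$, so $F(u_j)\to0$ along any sequence as in Theorem 1.1.

On the other hand, suppose that the weights of $u$ are multiples of $1/Q$, and extend $u$ by $A$ outside $\Omega$. For each $\zeta\in\Omega$, minimize $f(x)-\zeta\cdot x$ over all points $x$ and all sheets $f$. The minimum is attained over $\Omega$, at a germ with gradient $\zeta$ and nonnegative Hessian. The area formula gives $F(u)\geq|\Omega|/Q$.

The number of sheets in Theorem 1.1 must therefore be allowed to tend to infinity, as in the first order example of [DD].
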